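\documentclass[12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\z}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GM}{\mathrm{GM}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\arr}{\rightarrow}
\newcommand{\larr}{\longrightarrow}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\rr}{R^\ast}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
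\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tC}{\widetilde{C}}

\begin{document}

\title[The $(n+1)$-st homology of $\GL_n$]
{The $(n+1)$-st homology of $\GL_n$ over semilocal rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a connected semilocal ring with infinite residue fields.
For $n\ge 5$ we compute the indecomposable part of the integral homology group
$H_{n+1}(\GL_n(R),\GL_{n-1}(R))$, the second obstruction to homological stability,
in terms of Milnor $K$-theory. We also show that $(n-1)!$ annihilates the kernel of
$H_n(\GL_{n-1}(R),\z)\arr H_n(\GL_n(R),\z)$, and we prove conjectures of Mirzaii
about this kernel. Finally we construct local rings which show that $(n-1)!$
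cannot be replaced by a smaller number.
\end{abstract}
\maketitle

\section*{Introduction}

Algebraic $K$-theory can be approached through the homology of general linear groups,
and homological stability reduces this homology to matrices of bounded size.
Let $R$ be a connected semilocal ring with infinite residue fields, for instance an
infinite field. By theorems of Suslin, Nesterenko--Suslin and Guin
\cite{suslin1984}, \cite{NS}, \cite{guin}, the groups $H_d(\GL_n,\GL_{n-1})$
vanish for $d<n$, and the first obstruction to stability is Milnor $K$-theory:
\[
H_n(\GL_n,\GL_{n-1})\simeq K_n^M(R).
\]
This article is about the second obstruction. It lies in an exact sequence
\[
0\arr H_{n+1}(\GL_n)/H_{n+1}(\GL_{n-1})\arr H_{n+1}(\GL_n,\GL_{n-1})\arr N_n(R)\arr 0,
\]
where $N_n(R)$ is the kernel of $H_n(\GL_{n-1})\arr H_n(\GL_n)$. For $n=2$ its study
leads to the Bloch group and to $K_3$ \cite{suslin1991}.

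For $n\ge 3$ let $\cB_n(R)$ be the homology of the complex
\[
{\rr}^{\otimes 3}\otimes K_{n-3}^M(R)\overset{\delta_3}{\larr}
{\rr}^{\otimes 2}\otimes K_{n-2}^M(R)\overset{\delta_2}{\larr}
\rr\otimes K_{n-1}^M(R),
\]
\[
\delta_i(a_1\otimes\cdots\otimes a_i\otimes\beta)=
{\textstyle\sum_k}\, a_1\otimes\cdots\widehat{a_k}\cdots\otimes a_i\otimes\{a_k\}\beta .
\]
Mirzaii found that $N_3(R)$ is a quotient of $\cB_3(R)$, and he used multiplication by
scalar matrices to prove that $2N_3(R)=0$ \cite[Theorem 3.1, Remark 3.5]{mirzaii2012}.
Galatius, Kupers and Randal-Williams described the indecomposable part of the second
obstruction with rational coefficients. They also proved that
$H_n(\GL_{n-1}(F),k)\arr H_n(\GL_n(F),k)$ is injective if $F$ is an infinite field and
$k$ is a field in which $(n-1)!$ is invertible \cite[\S1.3]{GKRW}.

In \cite{mirzaii2022} Mirzaii proposed a description which keeps track of torsion. Put
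\[
C_n(R)=H_{n+1}(\GL_n)/H_{n+1}(\rr\times\GL_{n-1}).
\]
For an infinite field he conjectured that, after inverting $(n-2)!$, certain maps
$\chi_n:\cB_n\arr C_n$ and $\kappa_n:\cB_n\arr N_n$ are surjective, and that the sequence
\begin{equation}\label{seq}
H_n({\rr}^2\times\GL_{n-2})\overset{\alpha}{\larr}H_n(\rr\times\GL_{n-1})
\larr H_n(\GL_n)\larr 0
\end{equation}
is exact for $n\ge 3$. Here $\alpha$ is the difference of the maps induced by
$(a,b,A)\mapsto(b,\diag(a,A))$ and $(a,b,A)\mapsto(a,\diag(b,A))$. He also conjectured that
$N_n\otimes\z[1/(n-1)!]=0$. He proved these statements for $n\le 4$.

Here we treat all ranks, over $\z$ and over all the rings above. Let $D_n$ be the subgroup
of decomposable classes in $H_{n+1}(\GL_n,\GL_{n-1})$, as defined in Section \ref{sec:next}.
Our main theorem gives an isomorphism
\[
H_{n+1}(\GL_n,\GL_{n-1})/D_n\simeq\cB_n(R),\qquad n\ge 5.
\]
After inverting $(n-2)!$ it becomes an exact sequence
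\[
0\larr C_n(R)\larr\cB_n(R)\larr N_n(R)\larr 0.
\]
We describe the elements of $N_n(R)$ explicitly, prove that \eqref{seq} is exact
over $\z$, and show that
\[
(n-1)!\cdot N_n(R)=0.
\]
This settles Mirzaii's conjectures on \eqref{seq}, on $\kappa_n$ and on injectivity.
If $n\ge5$ and $n-1$ is not a prime, we obtain $C_n\simeq\cB_n$ after inverting $(n-2)!$,
in agreement with his remaining conjecture. We do not compare this isomorphism with $\chi_n$.

The factorial is optimal. For every $n\ge 3$ and every prime $p$ we construct a
noetherian local ring $R$, with infinite residue field, such that the exponent of $N_n(R)$
is divisible by the $p$-part of $(n-1)!$. In particular $H_3(\GL_2)\arr H_3(\GL_3)$
need not be injective over a ring with many units. These rings are singular, and the
examples say nothing about fields.

The method is that of \cite{mirzaii2012}: unstable classes come from relations among
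Steinberg relations, and scalar matrices bound their order. To carry it out in every rank we
use the vanishing theorem of \cite{GKRW}. The examples rest on the classical factorial
which separates the Chern character from the Chern classes.

\subsection*{Notation}
Rings are commutative, $R$ is as above, and $\GL_n=\GL_n(R)$. Homology has integral
coefficients unless we say otherwise. For a homomorphism $A\arr B$ we write $B/A$ for its
cokernel. For commuting elements $g_1,\dots,g_n$ of a group, $\mathbf{c}(g_1,\dots,g_n)$ is the cycle
$\sum_\tau\mathrm{sign}(\tau)[g_{\tau(1)}|\cdots|g_{\tau(n)}]$, or its class.

A \emph{graded complex} $X$ is a sequence of chain complexes $X(n)$, $n\ge0$. We call
$n$ the rank and put $H_{n,d}(X)=H_d(X(n))$. Tensor products of complexes are derived, and
ranks add. We say that $X$, or a single term $X(n)$, has \emph{excess} $\ge e$ if
$H_{n,d}(X)=0$ for $d<n+e$. Lower bounds for the excess add under tensor products.
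An \emph{algebra} is an $E_\infty$-algebra in graded complexes whose rank zero term is $\z$, and
$\Sym(X)=\bigoplus_m(X^{\otimes m})_{h\Sigma_m}$ is the free algebra on $X$.

\section{The homology of monomial groups}

Let $\GM_n=\rr\wr\Sigma_n\subseteq\GL_n$ be the group of monomial matrices. Block sum makes
\[
\bM={\textstyle\bigoplus_n} C_\ast(\GM_n),\qquad \bG={\textstyle\bigoplus_n} C_\ast(\GL_n)
\]
into algebras. Their homology rings $\cM$ and $\cG$ are bigraded, and commutative up to
the sign given by the homological degree. Let $\sigma$ be the generator of $H_0(\GL_1)$.
Multiplication by $\sigma$ is the stabilization map.

Let $\Lambda=\bigoplus\Lambda^n$ be the tensor algebra of $\rr$ modulo the relations
$a\wedge b=-b\wedge a$. Note that $a\wedge a$ need not be zero. Let $S\subseteq\Lambda^2$ be
generated by the elements $a\wedge(1-a)$ with $a,1-a\in\rr$. Since Milnor $K$-theory of our
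rings is anticommutative,
\[
K_n^M(R)=\Lambda^n/(\Lambda^{n-2}\wedge S).
\]
For $a\in\rr$ let $[a]\in H_1(\GL_1)$ be its class. We have homomorphisms
\[
\Lambda^n\arr\cM_{n,n},\qquad \omega=a_1\wedge\cdots\wedge a_n\mapsto[\omega]=[a_1]\cdots[a_n],
\]
\[
\Lambda^2\arr\cM_{1,2},\qquad r=a\wedge b\mapsto\lan r\ran=\mathbf{c}(a,b).
\]
We use the same symbols for the images of these classes in $\cG$.

Write $C_\ast(\rr)=\z\sigma\oplus\tC$, where $\tC$ is the reduced chain complex, and place it
in rank one. Then $\bM$ is the free algebra on $C_\ast(\rr)$, so that
\[
\bM\simeq\Sym(\z\sigma)\otimes\bA,\qquad \bA:=\Sym(\tC).
\]

\begin{lem}\label{lem:mon}
{\rm (i)} The algebra $\bA$ has excess $\ge 0$, and $H_{n,n}(\bA)=\Lambda^n$.
\par {\rm (ii)} Multiplication by $\sigma$ is injective on $\cM$.
\end{lem}
\begin{proof}
The lowest homology group of $\tC^{\otimes n}$ is ${\rr}^{\otimes n}$, in degree $n$, and $\Sigma_n$
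acts on it by signed permutations. This gives (i). By Nakaoka's theorem \cite{nakaoka} the map
$H_\ast(\Sigma_{n-1})\arr H_\ast(\Sigma_n)$ is split injective. A map of complexes of free abelian
groups with this property has a homotopy retraction. Tensoring with $\bA$ gives (ii).
\end{proof}

Scalar matrices act on $\cM$ and on $\cG$. For $a\in\rr$, let $a\ast x$ be the image of
$[a]\times x$ under the multiplication map $\rr\times\GM_n\arr\GM_n$, and similarly for $\GL_n$.
This operation is additive in $a$, commutes with $\cM\arr\cG$, and satisfies
\[
a\ast\sigma=[a],\qquad a\ast[b]=\lan a\wedge b\ran,\qquad a\ast b\ast x=-\,b\ast a\ast x.
\]
A scalar acts on both blocks of a block sum, and the class $[a]$ is primitive. Hence
\[
a\ast(xy)=(a\ast x)y+(-1)^{d}x(a\ast y),\qquad x\in\cM_{n,d}.
\]
The maps in the next proposition are a version, inside the monomial groups, of the known maps
$K_m^M(R)\arr H_m(\GL_m)$ which split the first obstruction up to $(m-1)!$
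(see \cite[\S1]{mirzaii2022}).

\begin{prp}\label{prp:nu}
There are homomorphisms $\nu_m:\Lambda^m\arr\cM_{m,m}$, $m\ge1$, such that $\nu_1(a)=[a]$ and
\begin{equation}\label{rec}
\nu_{m+1}(a\wedge\omega)=\sigma\cdot(a\ast\nu_m(\omega))-m[a]\,\nu_m(\omega).
\end{equation}
In particular $\nu_2(r)=\sigma\lan r\ran-[r]$.
\end{prp}
\begin{proof}
By Lemma \ref{lem:mon} the ring $\cM$ embeds in $\cM[\sigma^{-1}]$. The derivations $a\ast$
extend to this ring and still anticommute. Put
\[
\nu_m(a_1,\dots,a_m)=\sigma^m\cdot\big(a_1\ast\cdots\ast a_{m-1}\ast(\sigma^{-1}[a_m])\big).
\]
This expression is multilinear, and antisymmetric in the first $m-1$ variables. It is also
antisymmetric in the last two, because
$a\ast(\sigma^{-1}[b])=\sigma^{-1}\lan a\wedge b\ran-\sigma^{-2}[a][b]$.
So it is defined on $\Lambda^m$. The Leibniz rule applied to $\sigma^{-m}\nu_m(\omega)$
gives \eqref{rec}, which shows by induction that $\nu_m$ takes values in $\cM$.
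\end{proof}

\section{The relative homology of $\GL_n$}

If $\sigma$ acts on a graded complex $X$, we write $\overline{X}$ for the cofibre of
multiplication by $\sigma$. Thus $H_{n,d}(\overline{\bG})=H_d(\GL_n,\GL_{n-1})$, and
$\overline{\bG}$ is an $\bA$-module. The following is proved in \cite{suslin1984}, \cite{NS} and
\cite{guin}; see also \cite[\S1.3]{GKRW}.

\begin{thm}\label{thm:NS}
The complex $\overline{\bG}$ has excess $\ge0$, and $\omega\mapsto[\omega]$ induces an
isomorphism $K_n^M(R)\simeq H_n(\GL_n,\GL_{n-1})$.
\end{thm}

The $E_\infty$-homology $H^{E_\infty}_{n,d}(X)$ of an algebra $X$ is the homology of its
derived indecomposables. We use the following formal facts, for which \cite{cells} is a
general reference.

\par (a) Derived indecomposables preserve homotopy colimits, and those of $\Sym(Y)$ are $Y$.
In particular the bar construction $BX=\z\otimes_X\z$ shifts them by one degree.
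\par (b) An algebra has a filtration, finite in each rank, whose associated graded is the free
algebra on its derived indecomposables.
\par (c) A module $Y$ over an algebra $X$ has an increasing filtration, finite in each rank, with
quotients $X\otimes(\z\otimes_XY)(m)$, $m\ge0$. To obtain it, take the first nonzero
term $Y(m)$, form the cofibre of $X\otimes Y(m)\arr Y$, and repeat.

The next theorem is due to Galatius, Kupers and Randal-Williams. Parts (i) and (ii) are
Theorems A and B of \cite{GKRW}, together with the remark which follows Theorem B. Part (iii)
is their Theorem C and the description of products given after it in \cite[\S1.2]{GKRW}.

\begin{thm}\label{thm:GKRW}
{\rm (i)} $H^{E_\infty}_{n,d}(\bG)=0$ for $d<2n-2$.
\par {\rm (ii)} $H^{E_\infty}_{n,2n-2}(\bG)\simeq\z/n$ for $n=2,3$.
\par {\rm (iii)} If $R$ is a field, then $H_{n,d}(B^2\bG)=0$ for $d<2n$, and
$\bigoplus_nH_{n,2n}(B^2\bG)$ is a divided power algebra over $\z$ on a generator of rank one.
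\end{thm}

Let $\bN=\z[\sigma]$. Taking $H_0$ gives a map of algebras $\bG\arr\bN$. The idea of comparing
these two algebras also comes from \cite{GKRW}.

\begin{lem}\label{lem:N}
Let $n\ge2$. Then $H^{E_\infty}_{n,d}(\bN,\bG)=0$ for $d<2n-1$. If $n=2$ or $3$, this
holds for $d<2n$.
\end{lem}
\begin{proof}
First let $R$ be a field. The homology of $B^2\bN$ is a divided power algebra on a class of
bidegree $(1,2)$. The map $B^2\bG\arr B^2\bN$ is an isomorphism in that bidegree, and so,
by Theorem \ref{thm:GKRW}(iii), on the whole line $d=2n$. Therefore both algebras have no homology
for $d<2n$, and the cofibre has none for $d<2n+2$. These two estimates are preserved
by $\Sym$. By (b) and induction on the rank they hold for the indecomposables. By (a) we get
$H^{E_\infty}_{n,d}(\bN,\bG)=0$ for $d<2n$.

In general let $k$ be a residue field of $R$, and let $R_q=R\times_k\cdots\times_kR$, with $q+1$
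factors. These rings are connected and semilocal, with infinite residue fields. The simplicial
group $\GL_n(R_\bullet)$ is the \v{C}ech nerve of the surjection $\GL_n(R)\arr\GL_n(k)$.
Hence $\bG(k)$ is the realization of $\bG(R_\bullet)$, and (a) gives a spectral sequence
\[
E^1_{q,d}=H^{E_\infty}_{n,d}(\bG(R_q))\Longrightarrow H^{E_\infty}_{n,q+d}(\bG(k)).
\]
The rows $d<2n-2$ vanish. So
$H^{E_\infty}_{n,d}(\bG(R))\arr H^{E_\infty}_{n,d}(\bG(k))$ is surjective for $d=2n-2$.
If $n=2$ or $3$, it is then bijective by Theorem \ref{thm:GKRW}(ii), and the same holds for each
$R_q$. In that case the row $d=2n-2$ is a constant simplicial group, so the map is also
surjective for $d=2n-1$. The lemma follows from the exact sequence of the triple
$\bG(R)\arr\bG(k)\arr\bN$.
\end{proof}

\begin{prp}\label{prp:Q}
Let $\bQ=\z\otimes_\bA\overline{\bG}$. Then $\bQ(0)\simeq\z$ and $\bQ(1)\simeq0$.
The excess of $\bQ(n)$ is at least $1$ for $n=2$, at least $2$ for $n=3,4$, and at least $3$
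for $n\ge5$.
\end{prp}
\begin{proof}
The map $\bA\arr\bN$ factors through $\z$. So $\bS=\z\otimes_\bA\bG$ is an algebra which maps
to $\bN$, and $\bQ=\overline{\bS}$. Put $\bT=\z\otimes_\bS\bN$. By (a), the $E_\infty$-homology
of $\bT$ vanishes in rank one and equals $H^{E_\infty}_{n,d}(\bN,\bG)$ in ranks $n\ge2$.
By Lemma \ref{lem:N} it has excess $\ge2$ in rank $2$, excess $\ge3$ in ranks $3$ and $4$, and excess
$\ge4$ in higher ranks. By (b), $\bT(1)\simeq0$ and the same bounds hold for $\bT(n)$.

Now apply (c) to the $\bS$-module $\bN$, and take the cofibre of $\sigma$. We find that
$\overline{\bN}\simeq\z$ has a filtration with quotients $\bQ\otimes\bT(m)$, the first being $\bQ$.
So for $n>0$ the suspension of $\bQ(n)$ has a finite filtration with quotients
\[
\bQ(n-m)\otimes\bT(m),\qquad 2\le m\le n.
\]
The claim follows by induction. For $n\ge5$, for example, each of these quotients has
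excess $\ge4$: the two factors contribute at least $2+2$ if $m=2$, at least $1+3$ if $2<m<n$,
and at least $4$ if $m=n$.
\end{proof}

\section{The kernel of $H_n(\GL_{n-1})\arr H_n(\GL_n)$}

Let $n\ge2$, and let
\[
Z_n=\ker\big(\Lambda^{n-2}\otimes S\arr\Lambda^n\big)
\]
be the group of relations among the Steinberg relations. For
$z=\sum\omega_i\otimes r_i\in Z_n$ put
\[
\kappa(z)={\textstyle\sum}\,[\omega_i]\lan r_i\ran\in H_n(\GL_{n-1}).
\]
We will see that these are exactly the elements of $N_n(R)$.

Let $\bP=\bigoplus_{k\ge0}\sigma^k\bA$. It is an $\bA$-module with an action of $\sigma$, and
it has an evident map to $\bG$. Let $\bE$ be the cofibre of this map. The homology $\cP$ of $\bP$
is the polynomial ring $H_\ast(\bA)[\sigma]$. If $\cE$ is the homology of $\bE$, we have an exact
sequence of $\cP$-modules
\[
\cE_{n,d+1}\overset{\partial}{\larr}\cP_{n,d}\larr\cG_{n,d}\larr\cE_{n,d}.
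\]

First consider bidegree $(2,2)$. We have $\cP_{2,2}=[\Lambda^2]\oplus\sigma H_2(\rr)$. By Theorem
\ref{thm:NS}, the determinant and the map to relative homology give an isomorphism
$H_2(\GL_2)\simeq H_2(\rr)\oplus K_2^M(R)$. It takes $[r]+\sigma h$ to $(\lan r\ran+h,\,r)$.
Therefore
\begin{equation}\label{J2}
\partial\cE_{2,3}=\{\sigma\lan r\ran-[r]\ :\ r\in S\}.
\end{equation}
In particular $\sigma\lan r\ran=[r]$ in $\cG$ for $r\in S$. So
$\sigma\kappa(z)=\sum[\omega_i\wedge r_i]=0$, that is, $\kappa(z)\in N_n(R)$.

Next, $\overline{\bE}$ is the cofibre of $\bA\arr\overline{\bG}$, so
$\z\otimes_\bA\overline{\bE}$ is the part of $\bQ$ of positive rank. By (c) and Proposition
\ref{prp:Q}, $\overline{\bE}$ has a filtration whose first term is $\bA\otimes\bQ(2)$, of excess
$\ge1$, and whose other quotients have excess $\ge2$. Moreover
$\bQ(2)\simeq\overline{\bE}(2)\simeq\bE(2)$, since $\bE(0)$ and $\bE(1)$ are acyclic. It follows that
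$H_{n,n+1}(\overline{\bE})$ is generated by the images of the products $[\omega]\rho$, with
$\omega\in\Lambda^{n-2}$ and $\rho\in\cE_{2,3}$. From the exact sequence
\[
\cE_{n-1,n+1}\overset{\sigma}{\larr}\cE_{n,n+1}\larr H_{n,n+1}(\overline{\bE})
\larr\cE_{n-1,n}\overset{\sigma}{\larr}\cE_{n,n}
\]
we conclude that $\sigma$ is injective on $\cE_{n-1,n}$, and that
\begin{equation}\label{gen}
\cE_{n,n+1}=\sigma\cE_{n-1,n+1}+[\Lambda^{n-2}]\,\cE_{2,3}.
\end{equation}

Now let $x\in N_n(R)$. Its image in $\cE_{n-1,n}$ is annihilated by $\sigma$, and so is zero.
Thus $x$ is the image of some $w\in\cP_{n-1,n}$, and $\sigma w\in\partial\cE_{n,n+1}$.
By \eqref{J2} and \eqref{gen}, after changing $w$ by an element of $\partial\cE_{n-1,n+1}$, we have
\[
\sigma w={\textstyle\sum}\,[\omega_i]\big(\sigma\lan r_i\ran-[r_i]\big)\quad\text{in }\cP,
\]
with $\omega_i\in\Lambda^{n-2}$ and $r_i\in S$. Reduction modulo $\sigma$ gives
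$\sum\omega_i\wedge r_i=0$, by Lemma \ref{lem:mon}(i). Cancelling $\sigma$ then gives
$w=\sum[\omega_i]\lan r_i\ran$. This proves the first half of the following theorem.

\begin{thm}\label{thm:ker}
Let $R$ be a connected semilocal ring with infinite residue fields, and let $n\ge2$. The kernel
of $H_n(\GL_{n-1})\arr H_n(\GL_n)$ consists of the classes $\sum[\omega_i]\lan r_i\ran$, where
$\omega_i\in\Lambda^{n-2}$, $r_i\in S$ and $\sum\omega_i\wedge r_i=0$ in $\Lambda^n$.
It is annihilated by $(n-1)!$.
\end{thm}
\begin{proof}
It remains to bound the exponent. Let $\cJ$ be the kernel of $\cM\arr\cG$. It is an ideal which is
stable under the operations $a\ast$, and it contains $\nu_2(S)$. By \eqref{rec} and induction on $m$,
for $r\in S$ and $\omega\in\Lambda^{m-2}$ we have
\begin{equation}\label{cong}
\nu_m(\omega\wedge r)\in(-1)^m(m-1)!\,[\omega]\nu_2(r)+\sigma\cJ\subseteq\cJ.
\end{equation}
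Let $\sum\omega_i\otimes r_i\in Z_n$, and put $w=\sum[\omega_i]\lan r_i\ran\in\cM_{n-1,n}$. Then
$\sum[\omega_i]\nu_2(r_i)=\sigma w$. Therefore
\[
0=\nu_n\big({\textstyle\sum}\,\omega_i\wedge r_i\big)\in(-1)^n(n-1)!\,\sigma w+\sigma\cJ.
\]
Since $\sigma$ is injective on $\cM$, we get $(n-1)!\,w\in\cJ$.
\end{proof}

\begin{cor}\label{cor:inj}
With coefficients in $\z[1/(n-1)!]$, the map $H_n(\GL_{n-1})\arr H_n(\GL_n)$ is split injective.
\end{cor}
\begin{proof}
We may assume $n\ge2$. The map is injective by the theorem, and its cokernel is $K_n^M(R)$. By
\eqref{cong}, $\nu_n$ induces a map $K_n^M(R)\arr H_n(\GL_n)$. By \eqref{rec}, its composite with the
projection to $K_n^M(R)$ is multiplication by $(-1)^{n-1}(n-1)!$.
\end{proof}

\begin{cor}\label{cor:exact}
For $n\ge3$ the sequence \eqref{seq} is exact.
\end{cor}
\begin{proof}
The two maps which define $\alpha$ are conjugate in $\GL_n$, so the sequence is a complex.
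It is exact at $H_n(\GL_n)$ by Theorem \ref{thm:NS}. Write $\equiv$ for congruence modulo the
image of $\alpha$.

Apply $\alpha$ to the classes coming from the subgroup $\rr\times1\times\GL_{n-2}$. This shows that
every class in the image of $H_n(\rr\times\GL_{n-2})$ is congruent to a class $\sigma\times x$, with
$x\in H_n(\GL_{n-1})$. In particular $[a]\times\sigma u\equiv\sigma\times[a]u$ for
$u\in H_{n-1}(\GL_{n-2})$. Similarly $[a]\times[b]u\equiv-[b]\times[a]u$ for
$u\in H_{n-2}(\GL_{n-2})$. Hence
\[
\phi(a_1\wedge\cdots\wedge a_n)=[a_1]\times[a_2]\cdots[a_n]
\]
defines a map from $\Lambda^n$ to the cokernel of $\alpha$. For $\omega=a\wedge\omega'\in\Lambda^{n-2}$
and $r\in S$ we have
\begin{equation}\label{phi}
\phi(\omega\wedge r)=[a]\times\sigma[\omega']\lan r\ran\equiv\sigma\times[\omega]\lan r\ran.
\end{equation}

By the K\"unneth formula and Theorem \ref{thm:NS}, every $y\in H_n(\rr\times\GL_{n-1})$ is congruent
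to some $\sigma\times x+\phi(\eta)$. Suppose that $y$ maps to zero in $H_n(\GL_n)$. Then $\eta$
vanishes in $K_n^M(R)$, so by \eqref{phi} we may take $\eta=0$. Now $x\in N_n(R)$, so $x=\kappa(z)$
with $z=\sum\omega_i\otimes r_i\in Z_n$. By \eqref{phi} again,
$y\equiv\phi(\sum\omega_i\wedge r_i)=0$.
\end{proof}

\begin{rem}
For infinite fields, Corollaries \ref{cor:inj} and \ref{cor:exact} prove the conjecture in
\cite[Remark 1.3]{mirzaii2022} and \cite[Conjecture 2.2(ii)]{mirzaii2022}. By
\cite[Corollary 2.3]{mirzaii2022} it follows that $\kappa_n$ is surjective for all $n$, which is
part (i) of the latter conjecture.
\end{rem}

\section{The $(n+1)$-st homology of $\GL_n$}\label{sec:next}

Let $D_n$ be the image of the multiplication map
\[
H_{n+1}\big(\tC\otimes\overline{\bG}(n-1)\big)\larr H_{n+1}(\GL_n,\GL_{n-1}).
\]
We call its elements \emph{decomposable}. By the K\"unneth formula, the source of this map is an
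extension of $\mathrm{Tor}_1^\z(\rr,K_{n-1}^M(R))$ by
\[
\big(\rr\otimes H_n(\GL_{n-1},\GL_{n-2})\big)\oplus\big(H_2(\rr)\otimes K_{n-1}^M(R)\big).
\]

\begin{thm}\label{thm:main}
Let $R$ be a connected semilocal ring with infinite residue fields. For $n\ge3$ there is a
natural surjection
\[
\cB_n(R)\larr H_{n+1}(\GL_n,\GL_{n-1})/D_n.
\]
It is an isomorphism for $n\ge5$.
\end{thm}
\begin{proof}
Put $\bD=\z\otimes_\bA\z\simeq\Sym(\tC[1])$. The lowest homology group of $\bD(s)$ is in degree $2s$,
and it is the symmetric power $\mathsf{S}^s(\rr)=({\rr}^{\otimes s})_{\Sigma_s}$. Filter the
$\bA$-module $\overline{\bG}$ by its submodules of rank $\ge m$. The quotients are trivial modules,
so we get a spectral sequence
\[
E^1_{s,q}=H_{s+q}\big(\bD(s)\otimes\overline{\bG}(n-s)\big)\Longrightarrow H_{s+q}(\bQ(n)).
\]
Its differential $d^1$ is the comultiplication $\bD(s)\arr\bD(s-1)\otimes\bD(1)$, followed by the
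action of $\tC$ on $\overline{\bG}$. In particular
$E^2_{0,n+1}=H_{n+1}(\GL_n,\GL_{n-1})/D_n$.

By Theorem \ref{thm:NS}, the rows $q<n$ vanish and
$E^1_{s,n}=\mathsf{S}^s(\rr)\otimes K_{n-s}^M(R)$. The classes of rank one are primitive, so on this
row $d^1$ is given, up to sign, by the formula for $\delta_s$. Passing from tensor powers to
symmetric powers does not change $\cB_n(R)$, because
\[
\delta_3\big((a\otimes b-b\otimes a)\otimes c\otimes\beta\big)=(a\otimes b-b\otimes a)\otimes\{c\}\beta .
\]
Hence $E^2_{2,n}=\cB_n(R)$, and we have the exact sequence
\[
H_{n+2}(\bQ(n))\larr\cB_n(R)\overset{d^2}{\larr}E^2_{0,n+1}\larr H_{n+1}(\bQ(n)).
\]
By Proposition \ref{prp:Q}, the last group vanishes for $n\ge3$ and the first for $n\ge5$.
\end{proof}

\begin{cor}
Let $n\ge5$. After tensoring with $\z[1/(n-2)!]$ there is a natural exact sequence
\[
0\larr C_n(R)\larr\cB_n(R)\larr N_n(R)\larr0,
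\]
whose last term is annihilated by $n-1$. If $n-1$ is not a prime, the first map is an isomorphism.
\end{cor}
\begin{proof}
Invert $(n-2)!$. The map $H_d(\GL_{n-2})\arr H_d(\GL_{n-1})$ is bijective for $d\le n-2$ by Theorem
\ref{thm:NS}, and split injective for $d=n-1$ by Corollary \ref{cor:inj}. By the K\"unneth formula,
$H_n(\tC\otimes\bG(n-2))\arr H_n(\tC\otimes\bG(n-1))$ is injective. So
\[
H_{n+1}(\tC\otimes\bG(n-1))\larr H_{n+1}(\tC\otimes\overline{\bG}(n-1))
\]
is surjective, and $D_n$ is the image of $H_{n+1}(\rr\times\GL_{n-1})$. Now divide the first exact
sequence of the introduction by $D_n$, and apply Theorems \ref{thm:main} and \ref{thm:ker}.
If $n-1$ is not a prime, it is a unit in $\z[1/(n-2)!]$.
\end{proof}

\section{The homology of $\GL_n$ over a hypersurface}

Fix $n\ge3$ and a prime $p$, and put $j=n-1$. Let $\cO$ be the ring of Witt vectors of
$\overline{\mathbb{F}}_p$. In this section differential forms and Hochschild homology are taken
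over $\cO$. Choose an odd prime $\ell\ne p$, and put
\[
w(u)=u^{-(\ell-1)^2/2}\,\frac{\Phi_\ell(u^\ell)}{\Phi_\ell(u)},\qquad v=w^{\ell^2},
\]
where $\Phi_\ell(u)=1+u+\cdots+u^{\ell-1}$. Expanding in $\log u$, one finds
\[
w(1)=1,\qquad w'(1)=0,\qquad w''(1)=(\ell^2-1)^2/12.
\]
Let $P$ be the localization of $\cO[u_1,\dots,u_j]$ at the maximal ideal
$\mathfrak{m}=(p,u_1-1,\dots,u_j-1)$, and let $I=(u_1-1,\dots,u_j-1)\subseteq P$. Our ring is
\[
R=P/(f),\qquad f=v(u_1)\cdots v(u_j)-1.
\]

\begin{lem}\label{lem:f}
{\rm (i)} $\{1+f,u_1,\dots,u_j\}=0$ in $K_n^M(P)$.
\par {\rm (ii)} We have $f\in I^2$ and $df\equiv v''(1)\sum(u_i-1)\,du_i$ modulo $I^2$, with $v''(1)\ne0$.
\par {\rm (iii)} The partial derivatives of $f$ form a regular sequence in $P$.
\end{lem}
\begin{proof}
The function $w(u)$ is a product of an even power of $u$ and of factors $(1-\zeta u)^{\pm1}$, where
$\zeta^{\ell^2}=1$ and $\zeta\ne1$. Each $1-\zeta u_i$ is a unit of $P$. The symbol
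$\{u_i,u_i\}$ is annihilated by $2$, and $\{1-\zeta u_i,u_i\}=-\{1-\zeta u_i,\zeta\}$ is annihilated by
$\ell^2$. So $\{v(u_i),u_i\}=0$, which gives (i). Part (ii) follows from the expansion of $w$.
Finally $\partial f/\partial u_i$ is a unit multiple of $w'(u_i)$. Since $w$ has simple zeros modulo
$p$, its derivative is nonzero modulo $p$. So these derivatives and $p$ form a system of parameters
of the regular local ring $P$.
\end{proof}

We resolve $R$ by smooth rings. Let $A_a$ be the localization of $P[y_1,\dots,y_a]$ at
$(\mathfrak{m},y_1,\dots,y_a)$. These rings form a simplicial ring $A_\bullet$, the localized bar
construction for the two maps $P[y]\arr P$ given by $y\mapsto f$ and $y\mapsto0$. These maps induce the
faces $A_1\arr A_0$. The faces $A_2\arr A_1$ take $(y_1,y_2)$ to $(f,y)$, $(y,y)$ and $(y,0)$.
The map $A_\bullet\arr R$ is a weak equivalence, because $f$ is not a zero divisor and
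we have only inverted elements which are units in $R$. The group $\GL_n(A_a)$ is the inverse image
of $\GL_n(R)$ in the matrix ring of $A_a$. So $\GL_n(A_\bullet)\arr\GL_n(R)$ is also a weak equivalence.
Thus a class in $H_{n+1}(\GL_n(R))$ is represented by a cycle $(c_a)_{a\ge0}$ of the total complex of
the bar complexes, with $c_a\in C_{n+1-a}(\GL_n(A_a))$. The same holds for relative homology.

Evaluation at the point $u_i=1$, $y_i=0$ is a map $A_\bullet\arr\cO$. Put
$T_\bullet=\Omega^1_{A_\bullet}\otimes_{A_\bullet}\cO$, and define
\[
\lambda:\Omega^n_{A_1}\arr{\textstyle\bigwedge^n}T_1\simeq\cO,\qquad
g\,dy\wedge du_1\wedge\cdots\wedge du_j\mapsto g|_{y=0,\,u_i=1}.
\]
Since $df$ vanishes at this point, the formulas for the faces show that $\lambda$ vanishes on the
simplicial boundaries of $\bigwedge^nT_2$, and so on those of $\Omega^n_{A_2}$.

Let $z$ be an $n$-cocycle on $\GL_n(A)$, with values in $\Omega^n_A$, which is natural in the
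$\cO$-algebra $A$. Then $(c_a)\mapsto\lambda(z(c_1))$ defines a homomorphism
\[
\lambda_z:H_{n+1}(\GL_n(R))\larr\cO.
\]
It is zero if $z$ is the coboundary of a natural cochain. If $z$ vanishes on $\GL_{n-1}(A)$, then
$\lambda_z$ extends to $H_{n+1}(\GL_n(R),\GL_{n-1}(R))$ by the same formula.

\begin{lem}\label{lem:prod}
Let $0<i<n$. If $z$ is the cup product of natural cocycles of degrees $i$ and $n-i$, with values
in $\Omega^i$ and $\Omega^{n-i}$, then $\lambda_z=0$.
\end{lem}
\begin{proof}
The element $z(c_1)$ is the image of a $1$-cycle of the simplicial module
$\Omega^i_{A_\bullet}\otimes_\cO\Omega^{n-i}_{A_\bullet}$. Since $\cO$ is torsion free, we may apply the
K\"unneth formula over its field of fractions. So it suffices to prove that
$H_1(\Omega^i_{A_\bullet})\arr H_1(\bigwedge^iT_\bullet)$ is zero for all $0<i<n$.

Write a $1$-cycle as $\beta+dy\wedge\eta$, where $\beta$ and $\eta$ do not involve $dy$. Its two faces
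agree, so $df\wedge\eta|_{y=f}\in f\Omega^i_P\subseteq I^2\Omega^i_P$. Let $\eta_0$ be the value of
$\eta$ at our point. By Lemma \ref{lem:f}(ii), $du_k\wedge\eta_0=0$ for every $k$. As $\eta_0$ has
degree $i-1<j$, it is zero. So the image of the cycle in $\bigwedge^iT_1$ is degenerate, and
hence a boundary.
\end{proof}

The map $\theta(g)=dg\cdot g^{-1}$ is a $1$-cocycle on $\GL_n(A)$, with values in
$M_n(A)\otimes_A\Omega^1_A$. Its $n$-th cup power $\theta^n$ takes values in
$\mathrm{End}((A^n)^{\otimes n})\otimes_A\Omega^n_A$. For $\tau\in\Sigma_n$ put
$z_\tau=\Tr(\tau\circ\theta^n)$. For a suitable $n$-cycle $\gamma$,
\[
z_\gamma(g_1,\dots,g_n)=\Tr\big((g_1\cdots g_n)^{-1}\,dg_1\cdots dg_n\big).
\]

\begin{lem}\label{lem:trace}
The homomorphism $\lambda_{z_\gamma}$ takes values in $n!\,\cO$.
\end{lem}
\begin{proof}
The cocycle $z_\gamma$ is the Dennis trace \cite[\S8.4]{loday}, from the bar complex of $\GL_n(A)$
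to the Hochschild complex of $A$, followed by
\[
\pi(a_0\otimes\cdots\otimes a_n)=a_0\,da_1\wedge\cdots\wedge da_n.
\]
So $\lambda_{z_\gamma}$ factors through the homology, in degree $n+1$, of the total complex of the
Hochschild complexes of $A_\bullet$. By the Hochschild--Kostant--Rosenberg theorem
\cite[Theorem 3.4.4]{loday}, the spectral sequence of this double complex has
$E^2_{a,b}=H_a(\Omega^b_{A_\bullet})$.

The cotangent complex of $R$ is $R\overset{df}{\larr}\Omega^1_P\otimes_PR$, and
$\Omega^b_{A_\bullet}$ is its $b$-th derived exterior power. So for $a\ge1$ the group $E^2_{a,b}$ is the
cohomology in degree $b-a$ of the Koszul complex $(\Omega^\ast_P\otimes_PR,\,df\wedge)$
\cite[Chap.~I, \S4.3]{illusie}. By Lemma \ref{lem:f}(iii) the corresponding complex over $P$ is exact
below degree $j$. Hence the one over $R=P/(f)$ is exact below degree $j-1$. If $a+b=n+1$ and $a\ge2$,
then $b-a\le j-2$, and so $E^2_{a,b}=0$.

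Every class of degree $n+1$ therefore has a representative $(c_a)$ with $c_a=0$ for $a\ge2$. Then $c_1$
is a Hochschild cycle of $A_1$, so it is homologous to the antisymmetrization of an $n$-form.
The map $\pi$ kills Hochschild boundaries, and its composite with antisymmetrization is multiplication
by $n!$ \cite[\S1.3]{loday}. Thus $\pi(c_1)\in n!\,\Omega^n_{A_1}$.
\end{proof}

\begin{thm}\label{thm:sharp}
For the local ring $R=P/(f)$, the group $N_n(R)$ contains an element whose order is divisible by
the $p$-part of $(n-1)!$. Moreover $C_n(R)$ contains an element of infinite order.
\end{thm}
\begin{proof}
Put $e=\sum_\tau\mathrm{sign}(\tau)z_\tau$. This cocycle, which is $n!$ times a top Chern class,
vanishes on $\GL_{n-1}$, since the antisymmetrizer is zero on $(A^{n-1})^{\otimes n}$. So $\lambda_e$ is
defined on relative homology.

The cup product is graded commutative up to a natural coboundary, and $1$-forms anticommute.
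Therefore $z_\tau$ depends, up to a natural coboundary, only on the conjugacy class of $\tau$. If $\tau$
is not an $n$-cycle, it is conjugate into some $\Sigma_i\times\Sigma_{n-i}$ with $0<i<n$, and then
$\lambda_{z_\tau}=0$ by Lemma \ref{lem:prod}. There are $(n-1)!$ cycles of length $n$, so
\begin{equation}\label{newton}
\lambda_e=(-1)^{n-1}(n-1)!\,\lambda_{z_\gamma}\quad\text{on }H_{n+1}(\GL_n(R)).
\end{equation}
By Lemma \ref{lem:trace}, $\lambda_e$ maps this group into $(n-1)!\,n!\,\cO$.

Now consider the following cycle of $\GL_n(A_1)$:
\[
c_1=\mathbf{c}\big(\diag(1+y,1,\dots,1),\ \diag(1,u_1,\dots,1),\ \dots,\ \diag(1,\dots,1,u_j)\big).
\]
Its two faces represent $\{1+f,u_1,\dots,u_j\}$ and $\{1,u_1,\dots,u_j\}$ in
$H_n(\GL_n(P),\GL_{n-1}(P))\simeq K_n^M(P)$. Both are zero, by Lemma \ref{lem:f}(i). So there is
$c_0\in C_{n+1}(\GL_n(P))$ such that $(c_0,c_1)$ is a relative cycle. Let
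$x\in H_{n+1}(\GL_n(R),\GL_{n-1}(R))$ be its class. Each of the $n!$ terms of $c_1$, with its sign,
contributes the same form to $e(c_1)$, and
\[
e(c_1)=n!\,\frac{dy}{1+y}\wedge\frac{du_1}{u_1}\wedge\cdots\wedge\frac{du_j}{u_j}.
\]
Hence $\lambda_e(x)=n!$.

Let $m$ be the order of the image of $x$ in $N_n(R)$, which is finite by Theorem \ref{thm:ker}. Then
$mx$ is the image of a class $h\in H_{n+1}(\GL_n(R))$, so
\[
m\cdot n!=\lambda_e(h)\in(n-1)!\,n!\,\cO.
\]
Therefore $m$ is divisible by the $p$-part of $(n-1)!$.

By \eqref{newton}, $\lambda_{z_\gamma}$ vanishes on the images of $H_{n+1}(\GL_{n-1})$ and
$H_{n+1}(\GL_1)$. On $\rr\times\GL_{n-1}$ the cocycle $z_\gamma$ is the sum of its pullbacks from the
two factors. So $\lambda_{z_\gamma}$ factors through $C_n(R)$. Since $\lambda_{z_\gamma}(h)\ne0$, the class
$h$ has infinite order in $C_n(R)$.
\end{proof}

\begin{cor}
For $n\ge3$, the least positive integer which annihilates the kernel of
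$H_n(\GL_{n-1}(R),\z)\arr H_n(\GL_n(R),\z)$, for every local ring $R$ with infinite residue field,
is $(n-1)!$.
\end{cor}
\begin{proof}
Combine Theorem \ref{thm:ker} with Theorem \ref{thm:sharp}, applied to each prime $p<n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{cells} S. Galatius, A. Kupers, O. Randal-Williams,
Cellular $E_k$-algebras. arXiv:1805.07184.

\bibitem{GKRW} S. Galatius, A. Kupers, O. Randal-Williams,
$E_\infty$-cells and general linear groups of infinite fields. arXiv:2005.05620.

\bibitem{guin} D. Guin,
Homologie du groupe lin\'eaire et $K$-th\'eorie de Milnor des anneaux.
J. Algebra 123 (1989), 27--59.

\bibitem{illusie} L. Illusie,
Complexe cotangent et d\'eformations I. Lecture Notes in Math. 239, Springer, 1971.

\bibitem{loday} J.-L. Loday,
Cyclic homology. Second edition, Grundlehren Math. Wiss. 301, Springer, 1998.

\bibitem{mirzaii2012} B. Mirzaii,
Third homology of general linear groups over rings with many units.
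J. Algebra 350 (2012), 374--385. arXiv:1108.5454.

\bibitem{mirzaii2022} B. Mirzaii,
Homology of $\GL_n$ over infinite fields outside the stability range.
J. Pure Appl. Algebra 226 (2022). arXiv:2011.03820.

\bibitem{nakaoka} M. Nakaoka,
Decomposition theorem for homology groups of symmetric groups.
Ann. of Math. 71 (1960), 16--42.

\bibitem{NS} Yu. P. Nesterenko, A. A. Suslin,
Homology of the general linear group over a local ring, and Milnor's $K$-theory.
Math. USSR-Izv. 34 (1990), 121--145.

\bibitem{suslin1984} A. A. Suslin,
Homology of $\GL_n$, characteristic classes and Milnor $K$-theory.
Lecture Notes in Math. 1046, Springer, 1984, 357--375.

\bibitem{suslin1991} A. A. Suslin,
$K_3$ of a field and the Bloch group.
Proc. Steklov Inst. Math. 183 (1991), 217--239.

\end{thebibliography}

\end{document}
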